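\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\HH}{{\cal H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\chain}[1]{\sideset{}{'}\sum_{#1}}
\begin{document}
\begin{center}
{\LARGE\bf Families of Vicious Walkers to Four Loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When random walkers in $d<2$ dimensions are divided into families, the probability that no two members of different families have met decays as $t^{-\alpha}$. Cardy and Katori obtained $\alpha$ to second order in $\varepsilon=2-d$. We extend this through ${\cal O}(\varepsilon^4)$, for any number of families of any sizes and with arbitrary diffusivities. The third-order term is a sum of logarithms and dilogarithms, and the fourth involves nothing beyond a single integration. We also resolve the apparent conflict between the expansion, which takes no account of the ordering of the walkers, and the one-dimensional result of Bray and Blythe for a slow lamb among $n$ lions, which depends on it. We find the crossover function near $d=1$, and show that the expansion continues to the exponent for all lions on the same side, while the other orderings belong to operators containing gradients.
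\end{abstract}

\section{Introduction}
\label{sec1}
Take $N$ random walkers in $d$ dimensions, released close together at $t=0$, and sort them into $p$ families, the $j$th having $n_j$ members of diffusivity $D_j$. Relatives pass through one another freely, but the process ends when two walkers from different families meet. For $d<2$ the probability that it is still running at time $t$ behaves as
\begin{equation}
P(t)\sim{\rm const.}\,t^{-\alpha},
\end{equation}
and the problem is to find $\alpha$ as a function of $d$, the $n_j$ and the $D_j$. It was posed in this generality by Cardy and Katori \cite{CK}.

The earlier work which bears on it may be grouped as follows.
\begin{enumerate}
\item For $n_j=1$ and equal diffusivities these are Fisher's vicious walkers \cite{Fisher}, with $\alpha=p(p-1)/4$ in $d=1$. Mukherji and Bhattacharjee \cite{MB} expanded the exponent to second order in $\varepsilon=2-d$, and Ref.~\cite{CK} reached the same order for all $n_j$ and $D_j$. A two-loop calculation has since been made for L\'evy flights \cite{GG}, and the logarithmic decay at $d=2$ has been proved for identical walkers \cite{LTZ}. We know of no published calculation of $\alpha$ for general $N$ beyond ${\cal O}(\varepsilon^2)$.
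\item With $p=2$, $n_1=n$, $n_2=1$ we have $n$ lions and a lamb \cite{KR}. In $d=1$, Bray and Blythe \cite{BB} found the exponent to first order in the diffusivity of the lamb. It depends on how many lions lie on either side. No such dependence can appear at any order in $\varepsilon$, and Ref.~\cite{CK} left open how the two facts are to be reconciled. That the ordering matters in $d=1$ is confirmed by numerical \cite{HbA} and exact \cite{Biroli} results for four walkers.
\item The same mathematics describes quantum particles with zero-range forces, where scaling dimensions are energies in a harmonic trap \cite{NS}. The three-body problem there reduces to a hypergeometric equation in any dimension \cite{Nielsen,CJG}. This determines $\alpha$ implicitly for $N=3$, and will serve as a check. For general $N$, the energy of identical bosons in a two-dimensional periodic box has been expanded to fourth order in the coupling \cite{Beane}, but this is a different quantity from $\alpha$.
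\end{enumerate}

Rather than renormalise the three- and four-loop diagrams one by one, we work directly at the fixed point, where $\alpha$ is an eigenvalue. The tools are familiar: the passage to logarithmic time (used for vicious walkers in \cite{BW}), and the reduction of a zero-range problem to an equation on the contact surfaces \cite{STM,DFT}. What makes the calculation short is that, for the survival exponent, everything needed through fourth order follows from the Gaussian average of a product of two logarithms. As in Ref.~\cite{CK}, non-integer $d$ is defined by continuation of the Feynman integrals, and the results are those of perturbation theory in that setting.

The results are listed in Sec.~\ref{sec2}. Sec.~\ref{sec3} derives the fixed-point equation, and Sec.~\ref{sec4} solves it through fourth order. The limit $d\to1$ is the subject of Sec.~\ref{sec5}, and Sec.~\ref{sec6} discusses what remains open. The integrals and several checks will be found in the Appendices.

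\section{Results}
\label{sec2}
Call a pair of walkers from different families a \emph{link}. Links are labelled $e,f,g,h$, and their number is
\begin{equation}
E=\sum_{j<k}n_jn_k .
\end{equation}
To the link $e$ joining walkers $a$ and $b$ we assign the unit vector
\begin{equation}
u_e=\frac{\sqrt{D_a}\,\hat e_a-\sqrt{D_b}\,\hat e_b}{\sqrt{D_a+D_b}}\in{\bf R}^N ,
\end{equation}
where $\{\hat e_a\}$ is the standard basis and all the diffusivities are positive. Let
\begin{equation}
\rho_{ef}=u_e\cdot u_f,\qquad w_{ef}=\rho_{ef}^2,\qquad \ell_{ef}=\ln(1-w_{ef})\quad(e\ne f).
\end{equation}
Thus $w_{ef}=0$ for disjoint links, and $w_{ef}=D_b^2/[(D_a+D_b)(D_b+D_c)]$ for the links $ab$ and $bc$.

A \emph{chain} is a sequence of links in which consecutive members are different; other repetitions are allowed. A primed sum runs over all chains of the length indicated. For chains of three and four links define
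\begin{gather}
\sigma_{efg}=\frac{\rho_{eg}-\rho_{ef}\rho_{fg}}{\sqrt{(1-w_{ef})(1-w_{fg})}},\qquad r_{efg}=\sigma_{efg}^2,\\
s_{efgh}=\frac{(u_e-\rho_{ef}u_f)\cdot(u_h-\rho_{gh}u_g)}{\sqrt{(1-w_{ef})(1-w_{gh})}} .
\end{gather}
Besides the polylogarithms $\Li_k$ and $\zeta_k=\Li_k(1)$ we need
\begin{align}
S(w)&=\frac12\int_0^w\frac{du}{u}\ln^2(1-u)=\sum_{k\ge2}\frac{H_{k-1}}{k^2}w^k,\\
W(w,r)&=\int_0^1\frac{du}{u}\ln(1-ur)\ln(1-w+uw),\label{W}\\
\Phi_{efgh}&=\int_0^1\frac{du}{u}\Big[\ln(1-ur_{efg})\ln(1-ur_{fgh})+\Li_2\big(\xi_{efgh}(u)\big)\Big],\label{Phi}
\end{align}
where $H_k$ is the $k$th harmonic number and
\begin{equation}
\xi_{efgh}(u)=\frac{u\,(s_{efgh}+u\rho_{fg}\sigma_{efg}\sigma_{fgh})^2}{(1-w_{fg}+uw_{fg})(1-ur_{efg})(1-ur_{fgh})}.
\label{xi}
\end{equation}
Since $\xi$ is a squared correlation coefficient it lies in $[0,1]$, and all these integrals converge. Nothing below depends on the signs chosen for the $u_e$.

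\subsection{The $\varepsilon$-expansion}
With $\omega\equiv\varepsilon/2$,
\begin{equation}
\alpha=E\omega+A_2\,\omega^2+A_3\,\omega^3+A_4\,\omega^4+{\cal O}(\omega^5).
\label{main}
\end{equation}
The first two terms, with $A_2=\sum'_{ef}\ell_{ef}$, are those of Ref.~\cite{CK}. The three-loop coefficient is
\begin{equation}
A_3=\chain{ef}\Big[\tfrac32\ell_{ef}^2-\Li_2(w_{ef})\Big]
+\sum_{e,f,g\ {\rm distinct}}\Big[\ell_{ef}\ell_{fg}+\Li_2(r_{efg})-\Li_2(w_{eg})\Big],
\label{A3}
\end{equation}
and the four-loop coefficient is
\begin{align}
A_4={}&-E(E-1)^2\zeta_3-A_2\chain{ef}\Li_2(w_{ef})\nonumber\\
&+\chain{ef}\Big[\tfrac16\ell_{ef}^3-(3E-2)\zeta_2\ell_{ef}+(E-1)S(w_{ef})-E(E-1)\Li_3(w_{ef})\Big]\nonumber\\
&+\chain{efg}\Big[(\ell_{ef}+\ell_{fg})\big(\tfrac12\ell_{ef}\ell_{fg}+\Li_2(r_{efg})\big)+(2E-1)\Li_3(r_{efg})\nonumber\\
&\hspace{35mm}-2(E-1)\big(\ell_{fg}\Li_2(w_{ef})+W(w_{ef},r_{efg})\big)\Big]\nonumber\\
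&+\chain{efgh}\Big[\ell_{ef}\ell_{fg}\ell_{gh}+2\ell_{gh}\Li_2(r_{efg})-\Phi_{efgh}\Big].
\label{A4}
\end{align}
Each $A_k$ is a polynomial in the $n_j$ of total degree at most $k+1$. We now specialise these formulae.

\subsubsection{Equal diffusion constants}
Put $\ell=\ln\frac34$, $B=\Li_2(\frac14)$ and $C=\ell^2+\Li_2(\frac19)$. Then
\begin{equation}
A_3=(3\ell^2-2B)N_{\vee}+6(\ell^2+\zeta_2-B)N_{\triangle}+6(C-B)N_{\rm star}+4CN_{\rm path},
\label{A3eq}
\end{equation}
where the numbers of adjacent pairs, triangles, three-link stars and three-link paths are
\begin{gather*}
N_\vee=\sum_jn_j\binom{N-n_j}2,\qquad N_\triangle=\sum_{j<k<l}n_jn_kn_l,\qquad N_{\rm star}=\sum_jn_j\binom{N-n_j}3,\\
N_{\rm path}=\sum_{j<k}n_jn_k(N-n_j-1)(N-n_k-1)-3N_\triangle .
\end{gather*}

\subsubsection{Vicious walkers}
If in addition all $n_j=1$,
\begin{equation}
A_3=p(p-1)(p-2)\Big[\tfrac52\ell^2+\zeta_2-2B+(p-3)(3C-B)\Big],
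\end{equation}
the bracket being approximately $1.3165+0.3237(p-3)$. For $p=3$, with all functions evaluated at $w=\frac14$,
\begin{equation}
A_4=37\ell^3+78\zeta_2\ell-108\,\ell\Li_2-12\Li_3-36S .
\label{A4three}
\end{equation}

\subsubsection{Lions and a lamb}
For $n$ lions of diffusivity $D_1$ and a lamb of diffusivity $D_2$, put $\rho=D_2/(D_1+D_2)$ and $\ell=\ln(1-\rho^2)$. Then
\begin{equation}
A_3=n(n-1)\Big[\tfrac32\ell^2-\Li_2(\rho^2)\Big]+n(n-1)(n-2)\Big[\ell^2+\Li_2\Big(\frac{\rho^2}{(1+\rho)^2}\Big)-\Li_2(\rho^2)\Big].
\end{equation}
For $n=2$, with all functions evaluated at $w=\rho^2$,
\begin{equation}
A_4=\tfrac{13}3\ell^3+4\zeta_2\ell-10\,\ell\Li_2-2\Li_3-2S .
\label{A4two}
\end{equation}

\subsection{The approach to one dimension}
For a slow lamb and $1<d<2$ we find, to all orders in $\varepsilon$,
\begin{equation}
\alpha=n\omega-n(n-1)\frac{\omega\tan\pi\omega}{\pi(1-\omega)}\,\rho^2+{\cal O}(\rho^3).
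\label{slow}
\end{equation}
The pole at $d=1$ signals a crossover. When $\rho\to0$ with $z=(d-1)/\rho$ fixed,
\begin{equation}
\alpha=n\omega+\rho\,{\cal E}_0(z)+{\cal O}(\rho^2),
\label{cross}
\end{equation}
where ${\cal E}_0<{\cal E}_1<\cdots$ are the eigenvalues of the symmetric tridiagonal matrix
\begin{equation}
J_{kk}=kz-\frac4\pi k(n-2k),\qquad
J_{k,k+1}=-\frac1\pi\sqrt{(2k+1)(2k+2)(n-2k)(n-2k-1)},
\label{J}
\end{equation}
whose indices run from $0$ to $\lfloor n/2\rfloor$. At $d=1$,
\begin{equation}
{\cal E}_k(0)=\frac{n-(n-2k)^2}{\pi},
\label{BBeq}
\end{equation}
so that $n/2+\rho\,{\cal E}_k(0)$ is the exponent of Ref.~\cite{BB} for $k$ lions on one side and $n-k$ on the other. The $\varepsilon$-expansion therefore continues to the case in which all the lions are on one side. For $n=2$ this last statement holds for every $\rho$.

\section{Field-theoretic formulation}
\label{sec3}
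\subsection{Scaling variables and Feynman rules}
In the field theory of Ref.~\cite{CK} a set of Brownian trajectories ${\bf x}_a(t)$ has the weight
\begin{equation}
\exp\Big(-\sum_{e=ab}\lambda_e\int\delta^d({\bf x}_a-{\bf x}_b)\,dt\Big).
\end{equation}
Let $\tau=\ln t$ and ${\bf X}_a={\bf x}_a/\sqrt{2D_at}$. The components of the ${\bf X}_a$ are independent Ornstein--Uhlenbeck processes, with stationary covariance ${\rm e}^{-|\tau-\tau'|/2}$ and generator $-\HH$, where
\begin{equation}
\HH=\tfrac12\sum_a\big(-\nabla_a^2+{\bf X}_a\cdot\nabla_a\big).
\end{equation}
The scaled separation across a link is ${\bf Y}_e=\sum_a(u_e)_a{\bf X}_a$. Write $\av\cdot$ for the stationary Gaussian average, and
\[
\nu=d/2=1-\omega,\qquad \Delta_e=(2\pi)^\nu\delta^d({\bf Y}_e),\qquad \av{\,\cdot\,}_e=\av{\Delta_e\,\cdot\,}.
\]
Then $\av\cdot_e$ is the average conditioned on ${\bf Y}_e=0$. A diagram with vertices at times $\tau_i$ has the integrand
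\begin{equation}
\Big\langle\prod_i\Delta_{e_i}(\tau_i)\Big\rangle=\Big(\det\big[\rho_{e_ie_j}{\rm e}^{-|\tau_i-\tau_j|/2}\big]\Big)^{-\nu},
\label{det}
\end{equation}
which defines the theory for all $d$.

If the density of surviving configurations is $\psi$ times the stationary Gaussian, then $P=\av\psi$ and
\begin{equation}
\partial_\tau\psi=-\HH\psi-\sum_e\hat\lambda_e\Delta_e\psi,\qquad
\hat\lambda_e=\frac{\lambda_e\,{\rm e}^{\omega\tau}}{[4\pi(D_a+D_b)]^\nu}.
\end{equation}

\subsection{The fixed-point equation}
For $d<2$ the $\hat\lambda_e$ grow without bound, in accordance with the result of Ref.~\cite{CK} that the infrared fixed point lies at infinite bare coupling. There $\psi$ vanishes on each surface ${\bf Y}_e=0$, while the flux $\chi_e=\hat\lambda_e\psi|_{{\bf Y}_e=0}$ stays finite. A scaling solution, proportional to ${\rm e}^{-\alpha\tau}$, thus obeys
\begin{equation}
(\HH-\alpha)\psi=-\sum_e\Delta_e\chi_e,\qquad \psi|_{{\bf Y}_f=0}=0\quad\mbox{for all }f.
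\label{eig}
\end{equation}
The survival exponent belongs to the solution which tends to a constant as $\omega\to0$. This corresponds to the composite operator without derivatives.

Normalise $\av\psi=1$. The average of (\ref{eig}) gives $\alpha=\sum_e\av{\chi_e}_e$, and the remainder gives
\begin{equation}
\psi=1-G\sum_e\Delta_e\chi_e,\qquad G=\int_0^\infty d\tau\,{\rm e}^{\alpha\tau}\big({\rm e}^{-\tau\HH}-\Pi\big),
\end{equation}
where $\Pi$ projects onto the constants. Define
\[
T_{fe}\chi_e=(G\Delta_e\chi_e)|_{{\bf Y}_f=0}.
\]
The matrix of operators $T$ is symmetric under the product $(\chi,\chi')=\sum_e\av{\chi_e\chi'_e}_e$. The boundary conditions read $T\chi={\bf 1}$, where every component of ${\bf 1}$ is unity. Hence
\begin{equation}
\alpha=\big({\bf 1},T(\alpha)^{-1}{\bf 1}\big).
\label{sec}
\end{equation}

\subsection{Subtraction of the pole}
Suppose that $k$ vertices, whose vectors $u_e$ span a space of dimension $l$, lie within a short interval $\tau$. The determinant in (\ref{det}) is then of order $\tau^{k-l}$, and integration over their relative times gives $\tau^{k-1-\nu(k-l)}$. At $d=2$ this is $\tau^{l-1}$. Only repeated encounters of the same pair can therefore diverge, and the pole in $\omega$ is confined to the diagonal elements $T_{ff}$.

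These may be found exactly, as for two trapped atoms \cite{Busch}. The coordinate ${\bf Y}_f$ evolves independently of those orthogonal to it. On an eigenfunction of $\HH$ in the latter coordinates, with eigenvalue $k$, (\ref{det}) gives
\begin{equation}
T_{ff}=\int_0^\infty d\tau\,{\rm e}^{(\alpha-k)\tau}\big[(1-{\rm e}^{-\tau})^{-\nu}-\delta_{k0}\big]
=\frac{\Gamma(k-\alpha)\Gamma(\omega)}{\Gamma(k-\alpha+\omega)}+\frac{\delta_{k0}}\alpha .
\end{equation}
The pole is $1/\omega$ for every $k$, so that $K\equiv T-1/\omega$ is finite. At $\omega=\alpha=0$,
\begin{equation}
K_{ff}=0\quad(k=0),\qquad K_{ff}=-H_{k-1}\quad(k=1,2,\ldots).
\label{Kff}
\end{equation}
Expanding (\ref{sec}) we have
\begin{equation}
\alpha=E\omega-m_1\omega^2+m_2\omega^3-m_3\omega^4+{\cal O}(\omega^5),\qquad m_k=({\bf 1},K^k{\bf 1}).
\label{moments}
\end{equation}
The $m_k$ depend on $\omega$ and $\alpha$. We need $m_1$ to second order in these, $m_2$ to first order, and $m_3$ only at $d=2$.

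\section{Calculation of the exponent}
\label{sec4}
\subsection{The vector $K{\bf 1}$}
Let $y_e={\bf Y}_e^2/2$, and let $L_k$ be the Laguerre polynomials of index $\nu-1$. As recalled in Appendix~A, $\HH L_k(y_e)=kL_k(y_e)$ and $\Delta_e=\sum_{k\ge0}L_k(y_e)$. It is convenient to expand about the two-walker exponent, in powers of $\eta=\alpha-\omega$:
\begin{equation}
G\Delta_e=\sum_{k\ge1}\frac{L_k(y_e)}{k-\alpha}=\varphi(y_e)+\eta\,\varphi_1(y_e)+\cdots,\qquad
\varphi_1=\sum_{k\ge1}\frac{L_k}{(k-\omega)^2}.
\label{GD}
\end{equation}
The leading term is elementary:
\begin{equation}
\varphi(y)=\sum_{k\ge1}\frac{L_k(y)}{k-\omega}=\frac{1-\Gamma(\nu)y^\omega}{\omega}.
\label{phi}
\end{equation}
In particular $\varphi(0)=1/\omega$ is exactly the subtracted pole, so that
\begin{equation}
(K{\bf 1})_f=\sum_{e\ne f}\varphi(y_e)+\eta\sum_e\varphi_1(y_e)+{\cal O}(\eta^2)\qquad\mbox{on }{\bf Y}_f=0 .
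\label{K1}
\end{equation}
On this surface $y_e=v_{ef}\,y_e'$, where $v_{ef}=1-w_{ef}$ and $y_e'$ is formed from a Gaussian vector of unit variance. The vectors belonging to $e$ and $g$ have correlation $\sigma_{efg}$. From (\ref{phi}),
\begin{equation}
\varphi(y_e)=\frac{1-v_{ef}^\omega}{\omega}+v_{ef}^\omega\,\varphi(y_e'),\qquad\av{\varphi(y_e')}_f=0 .
\label{shift}
\end{equation}

The averages below involve the functions
\begin{equation}
\Lambda_j(r)=\sum_{k\ge1}\frac{c_k\,r^k}{(k-\omega)^j},\qquad c_k=\prod_{i=1}^k\Big(1-\frac\omega i\Big).
\end{equation}
Since $c_k=1-\omega H_k+{\cal O}(\omega^2)$,
\begin{equation}
\Lambda_2=\Li_2+\omega(\Li_3-S)+{\cal O}(\omega^2),\qquad\Lambda_3=\Li_3+{\cal O}(\omega).
\label{Lam}
\end{equation}

\subsection{The first moment}
We have $\av{L_k(y_e)}_f=c_kw_{ef}^k$, including the case $w_{ff}=1$. Equations (\ref{GD}) and (\ref{shift}) then give
\begin{equation}
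m_1=\chain{ef}\frac{1-v_{ef}^\omega}\omega+\sum_{e,f}\big[\eta\Lambda_2(w_{ef})+\eta^2\Lambda_3(w_{ef})\big]+{\cal O}(\eta^3).
\end{equation}
Denote by $B_2$, $B_3$, $B_S$ the sums of $\Li_2(w_{ef})$, $\Li_3(w_{ef})$, $S(w_{ef})$ over all $e$ and $f$. Their diagonal parts are $E\zeta_2$, $E\zeta_3$ and $E\zeta_3$. To second order,
\begin{equation}
m_1=-\chain{ef}\Big(\ell_{ef}+\frac\omega2\ell_{ef}^2+\frac{\omega^2}6\ell_{ef}^3\Big)+\eta B_2+\eta\omega(B_3-B_S)+\eta^2B_3 .
\label{m1}
\end{equation}
Inserting the leading term in (\ref{moments}) reproduces the two-loop result, and so
\begin{equation}
\eta=(E-1)\omega+A_2\omega^2+{\cal O}(\omega^3).
\label{eta}
\end{equation}

\subsection{The second moment}
Here $m_2=(K{\bf 1},K{\bf 1})$. By (\ref{shift}) and the orthogonality relation (\ref{orth}), for a chain $efg$,
\begin{equation}
\av{\varphi(y_e)\varphi(y_g)}_f=\frac{(1-v_{ef}^\omega)(1-v_{fg}^\omega)}{\omega^2}+(v_{ef}v_{fg})^\omega\Lambda_2(r_{efg}).
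\end{equation}
The cross term in the square of (\ref{K1}) is needed only at $d=2$, where Appendix~A gives, for $g\ne f$,
\begin{equation}
\av{\varphi_1(y_e)\varphi(y_g)}_f=
\begin{cases}
\Li_3(r_{efg})-\ell_{fg}\Li_2(w_{ef})-W(w_{ef},r_{efg}),&e\ne f,\\
-\zeta_2\,\ell_{fg},&e=f.
\end{cases}
\label{Q}
\end{equation}
To first order, therefore,
\begin{align}
m_2={}&\chain{efg}\big[\ell_{ef}\ell_{fg}+\Li_2(r_{efg})\big]\nonumber\\
&+\omega\chain{efg}\Big[(\ell_{ef}+\ell_{fg})\big(\tfrac12\ell_{ef}\ell_{fg}+\Li_2(r_{efg})\big)+\Li_3(r_{efg})-S(r_{efg})\Big]\nonumber\\
&+2\eta\Big\{-\zeta_2A_2+\chain{efg}\big[\Li_3(r_{efg})-\ell_{fg}\Li_2(w_{ef})-W(w_{ef},r_{efg})\big]\Big\}.
\label{m2}
\end{align}

\subsection{The third moment}
We evaluate $m_3=(K{\bf 1},K\,K{\bf 1})$ at $\omega=\alpha=0$. On ${\bf Y}_f=0$ we now have
\[
\varphi(y_e)=-\ell_{ef}+\sum_{k\ge1}L_k(y_e')/k ,
\]
which is already an expansion in eigenfunctions of $K_{ff}$. By (\ref{Kff}), the diagonal elements of the middle factor give
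\begin{equation}
\av{\varphi(y_e)K_{ff}\varphi(y_g)}_f=-\sum_{k\ge1}\frac{H_{k-1}}{k^2}r_{efg}^k=-S(r_{efg}).
\end{equation}
The off-diagonal elements give one term for each chain $efgh$. It is shown in Appendix~A that
\begin{equation}
\av{\varphi(y_e)K_{fg}\varphi(y_h)}_f=\Phi_{efgh}-\ell_{ef}\ell_{fg}\ell_{gh}-\ell_{gh}\Li_2(r_{efg})-\ell_{ef}\Li_2(r_{fgh}).
\label{off}
\end{equation}
The last two terms are interchanged when the chain is reversed. Thus
\begin{equation}
m_3=-\chain{efg}S(r_{efg})+\chain{efgh}\big[\Phi_{efgh}-\ell_{ef}\ell_{fg}\ell_{gh}-2\ell_{gh}\Li_2(r_{efg})\big].
\label{m3}
\end{equation}

\subsection{Three- and four-loop coefficients}
Substitute (\ref{m1}), (\ref{eta}), (\ref{m2}) and (\ref{m3}) into (\ref{moments}). At third order,
\begin{equation}
A_3=\tfrac12\chain{ef}\ell_{ef}^2-(E-1)B_2+\chain{efg}\big[\ell_{ef}\ell_{fg}+\Li_2(r_{efg})\big].
\end{equation}
The chains with $g=e$ have $r_{efe}=1$, and contribute $\sum'_{ef}\ell_{ef}^2+E(E-1)\zeta_2$. Also
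\[
(E-1)B_2=E(E-1)\zeta_2+\chain{ef}\Li_2(w_{ef})+\sum_{e,f,g\ {\rm distinct}}\Li_2(w_{eg}),
\]
and (\ref{A3}) follows.

At fourth order the contribution of $m_1$ is
\[
\tfrac16\chain{ef}\ell_{ef}^3-A_2B_2+(E-1)B_S-E(E-1)B_3 .
\]
To this we add the last two lines of (\ref{m2}), with $\omega$ replaced by $1$ and $\eta$ by $E-1$, and subtract (\ref{m3}). The terms $S(r_{efg})$ cancel. On separating the diagonal parts of $B_2$, $B_3$ and $B_S$ we arrive at (\ref{A4}).

The derivation applies to any choice of links among the walkers. If each factor of $E$ is written as a sum over a further link, $A_k$ becomes a sum over sets of at most $k$ links, with weights depending only on the set. Now $\alpha$ is additive over groups of walkers with no link between them, because $P$ factorises. The weight of a disconnected set must then vanish. At most $k+1$ walkers are involved in any remaining term, which gives the bound on the degree in the $n_j$.

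For equal diffusivities, $r_{efg}=1$ on a triangle and $\frac19$ on a star. On a path it is $\frac19$ if $f$ is the middle link and $\frac13$ otherwise. Abel's five-term relation gives $2\Li_2(\frac13)-2\Li_2(\frac14)=C$, and this reduces (\ref{A3}) to (\ref{A3eq}).

\section{Continuation to one dimension}
\label{sec5}
\subsection{A slow lamb}
For $n$ lions and a lamb, let ${\bf Y}_1,\ldots,{\bf Y}_n$ be the scaled displacements of the lions from the lamb. Any two have correlation $\rho$, so on functions of these variables
\begin{equation}
\HH=\sum_i\HH_i-\rho\sum_{i<j}\nabla_i\cdot\nabla_j,\qquad\HH_i=\tfrac12\big(-\nabla_i^2+{\bf Y}_i\cdot\nabla_i\big).
\label{star}
\end{equation}
The boundary conditions are that $\psi$ vanish at each ${\bf Y}_i=0$. We treat the second term as a perturbation.

With this boundary condition the eigenvalues of $\HH_i$ are $\omega+k$ for angular momentum zero, and $l/2+k$ for angular momentum $l\ge1$, where $k=0,1,\ldots$. The two lowest states are the scalar $|{\bf Y}|^{\varepsilon}$, with eigenvalue $\omega$, and the vector ${\bf Y}$, with eigenvalue $\frac12$. All the others have eigenvalue at least $1$.

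Only rotationally invariant states which are symmetric in the lions concern us. The lowest has every lion in the scalar state and eigenvalue $n\omega$. The next has two lions in the vector state, and lies higher by $d-1$. For $1<d<2$ the lowest level is thus isolated, and ordinary perturbation theory in $\rho$ follows the branch given by the $\varepsilon$-expansion.

The unperturbed problem is invariant under each reflection ${\bf Y}_i\to-{\bf Y}_i$. There is consequently no first-order term, and at second order the same pair of lions must appear twice. The ${\cal O}(\rho^2)$ term is therefore $\binom n2$ times its value for $n=2$. Taking that value from (\ref{twoslow}) gives (\ref{slow}).

\subsection{The crossover}
When $d-1=z\rho$, the states with $2k$ lions in the vector state and the rest in the scalar state lie within ${\cal O}(\rho)$ of each other. To first order we must diagonalise $\HH$ among them. For each $k\le n/2$ there is just one such state, found by contracting the vector indices in pairs and symmetrising. Its unperturbed eigenvalue is $n\omega+k(d-1)$. Its squared norm is proportional to $d(d+2)\cdots(d+2k-2)$, which does not vanish at $d=1$. The matrix elements of the perturbation are regular there, and at this order may be evaluated in one dimension.

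In $d=1$ the two normalised states of a lion are $|Y|$ and $Y$. The operator $\partial_Y$ has no diagonal elements between them, and both off-diagonal elements equal $\av{|Y|}=\sqrt{2/\pi}$. It acts as $\sqrt{2/\pi}$ times the Pauli matrix $\sigma^x$. If ${\cal N}$ counts the lions in the state $Y$, (\ref{star}) reduces to $n\omega+\rho J$, with
\begin{equation}
J=\frac z2\,{\cal N}-\frac1\pi\Big[\Big(\sum_i\sigma_i^x\Big)^2-n\Big].
\label{LMG}
\end{equation}
This is the Hamiltonian of Lipkin, Meshkov and Glick \cite{LMG}. Its matrix between the symmetric states with ${\cal N}=2k$ is (\ref{J}).

The off-diagonal elements in (\ref{J}) are all non-zero, so the eigenvalues are simple for every real $z$ and never cross. The two limits may now be matched.
\begin{itemize}
\item As $z\to\infty$, the $k$th level becomes the state with $2k$ vector factors. It corresponds to the operator in which $2k$ of the lions carry a gradient, taken relative to the lamb. For the lowest level ${\cal E}_0\simeq-2n(n-1)/(\pi^2z)$, which is exactly the pole term of (\ref{slow}). This identifies ${\cal E}_0$ with the branch given by the $\varepsilon$-expansion, and establishes (\ref{cross}).
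\item At $z=0$ each $\sigma_i^x$ is conserved. Its eigenstates $|Y|\pm Y$ describe a lion confined to the right or the left of the lamb. The $k$th level from the bottom has $|\sum_i\sigma_i^x|=n-2k$, which gives (\ref{BBeq}).
\end{itemize}
The ordering with $k$ lions on the minority side is therefore described by the operator with $2k$ gradients. For two lions, for example,
\begin{equation}
{\cal E}_{0,1}=\frac z2\mp\sqrt{\frac{z^2}4+\frac4{\pi^2}} .
\label{n2}
\end{equation}
The exponents of the chased and the surrounded lamb are here two sheets of one analytic function, with branch points at $d\simeq1\pm4i\rho/\pi$.

\section{Discussion}
\label{sec6}
We have added two orders to the $\varepsilon$-expansion of the survival exponent, with no restriction on the families or their diffusivities. The two-loop term depends only on the angles between pairs of the vectors $u_e$. At three loops there enter the angles which remain after one link has been closed, that is, the partial correlations. At four loops two links are closed at different times, and the interval between them supplies the one integration which is left in (\ref{A4}). The reunion exponent follows to the same order, since it equals $(N-1)d/2+2\alpha$ \cite{CK}.

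The truncated series should not be evaluated at $\varepsilon=1$ without resummation. For three identical walkers it reads
\[
\alpha=1.5\,\varepsilon-0.4315\,\varepsilon^2+0.9874\,\varepsilon^3-2.078\,\varepsilon^4+\cdots .
\]
The growth of the coefficients is to be expected, since the three-body equation has a branch point at the Efimov threshold $d\approx2.3$ \cite{Nielsen}.

Ref.~\cite{CK} asked whether the first term of the operator product expansion stays dominant down to $d=1$. For a slow lamb the answer is that it does, in the sense that it always has the smallest exponent. This does not force the orderings to share that exponent. For $d>1$ the lions can walk round the lamb, and a generic initial state overlaps the lowest level. At $d=1$ the configuration space of impenetrable walkers falls into separate pieces. An initial state in one piece has no overlap with the levels of the others, and a higher operator may then govern its decay.

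We expect that, for any families, continuation along the real axis from $d=2$ leads to the smallest of the one-dimensional exponents. We have shown this only for a slow lamb with any number of lions, and for two lions with any diffusivities. The general case would require level crossings to be excluded at non-integer $d$, and remains open.

\appendix
\section{Gaussian averages}
\subsection{Laguerre expansions}
On functions of $y={\bf Y}^2/2$ we have $\HH=-y\partial_y^2-(\nu-y)\partial_y$, with weight $y^{\nu-1}{\rm e}^{-y}/\Gamma(\nu)$. The eigenfunctions satisfy $L_k(0)=\av{L_k^2}=c_k$, whence $\Delta=\sum_kL_k$. Two unit Gaussian vectors with squared correlation $r$ may be regarded as values of one process at times separated by $-\ln r$. Therefore
\begin{equation}
\av{L_k(y)L_m(y')}=\delta_{km}c_k\,r^k .
\label{orth}
\end{equation}
Rodrigues' formula gives $\Gamma(\nu)\av{y^\omega L_k}=-\omega c_k/(k-\omega)$, which proves (\ref{phi}).

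In the rest of this Appendix $d=2$, and $\varphi(y)=-\ln y-\gamma_{\rm E}=\sum_{k\ge1}L_k/k$. If ${\bf Y}$ and ${\bf Y}'$ have variances $V$ and $V'$ per component, and squared correlation $r$, it follows that
\begin{equation}
\av{\varphi(y)\varphi(y')}=\ln V\ln V'+\Li_2(r).
\label{loglog}
\end{equation}
We shall put $x={\rm e}^{-\tau}$ and use the substitution
\begin{equation}
u=\frac{x(1-w)}{1-xw},\qquad x=\frac u{1-w+uw},\qquad\frac{du}u=\frac{dx}{x(1-xw)}.
\label{sub}
\end{equation}

\subsection{The integral $W$}
Since $\varphi_1=\int_0^\infty d\tau\,{\rm e}^{-\tau\HH}\varphi$, the left side of (\ref{Q}) is the integral over $\tau$ of $\av{\varphi(y_e(\tau))\varphi(y_g(0))}$, conditioned on ${\bf Y}_f(0)=0$. The conditional variances are $1-xw_{ef}$ and $1-w_{fg}$, and the covariance is $\sqrt x\,(\rho_{eg}-\rho_{ef}\rho_{fg})$. By (\ref{loglog}), the variances contribute
\[
\ell_{fg}\int_0^1\frac{dx}x\ln(1-xw_{ef})=-\ell_{fg}\Li_2(w_{ef}).
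\]
For $e=f$ the covariance vanishes and this is the whole answer. Otherwise take $w=w_{ef}$ and $r=r_{efg}$. The squared correlation is $ur$, and an integration by parts gives
\begin{equation}
\int_0^1\frac{dx}x\Li_2(ur)=\int_0^1du\Big(\frac1u-\frac w{1-w+uw}\Big)\Li_2(ur)=\Li_3(r)-W(w,r).
\end{equation}

\subsection{The integral $\Phi$}
By the definition of $K_{fg}$, the left side of (\ref{off}) is
\begin{equation}
\int_0^1\frac{dx}x\Big[\big\langle\Delta_f(0)\varphi(y_e(0))\,\Delta_g(\tau)\varphi(y_h(\tau))\big\rangle-\ell_{ef}\ell_{gh}\Big].
\label{offint}
\end{equation}
Take $w=w_{fg}$. The two delta functions supply a factor $(1-xw)^{-1}$, and condition the average on ${\bf Y}_f(0)={\bf Y}_g(\tau)=0$. We may then replace ${\bf Y}_e(0)$ by $\sqrt{v_{ef}}\,{\bf Z}$ and ${\bf Y}_h(\tau)$ by $\sqrt{v_{gh}}\,{\bf Z}'$, where
\[
{\bf Z}=\frac{{\bf Y}_e(0)-\rho_{ef}{\bf Y}_f(0)}{\sqrt{v_{ef}}},\qquad
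{\bf Z}'=\frac{{\bf Y}_h(\tau)-\rho_{gh}{\bf Y}_g(\tau)}{\sqrt{v_{gh}}} .
\]
Before conditioning all four vectors have unit variance, and the non-zero covariances per component are
\begin{align*}
\av{Y_fY_g}&=\sqrt x\,\rho_{fg},&\av{ZZ'}&=\sqrt x\,s_{efgh},\\
\av{ZY_g}&=\sqrt{x(1-w)}\,\sigma_{efg},&\av{Z'Y_f}&=\sqrt{x(1-w)}\,\sigma_{fgh}.
\end{align*}
After conditioning, $Z$ and $Z'$ have variances $1-ur_{efg}$ and $1-ur_{fgh}$, and covariance
\[
\sqrt x\,(s_{efgh}+u\rho_{fg}\sigma_{efg}\sigma_{fgh}).
\]
Their squared correlation is thus (\ref{xi}). By (\ref{loglog}) the average in (\ref{offint}) equals
\[
\frac{\big[\ell_{ef}+\ln(1-ur_{efg})\big]\big[\ell_{gh}+\ln(1-ur_{fgh})\big]+\Li_2(\xi_{efgh})}{1-xw}.
\]
The terms in $\ell_{ef}\ell_{gh}$ combine to give $\ell_{ef}\ell_{gh}\int_0^1w\,dx/(1-xw)=-\ell_{ef}\ell_{fg}\ell_{gh}$. In the others we use (\ref{sub}), and obtain the rest of (\ref{off}).

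\section{Three walkers}
\subsection{The exact equation}
We recall the hyperspherical solution \cite{Nielsen,CJG} in the present notation. For $N=3$ the $u_e$ lie in a plane. Let $R$ be the length of the projection of $({\bf X}_1,{\bf X}_2,{\bf X}_3)$ onto the corresponding $2d$ coordinates. The functions $R^{2\alpha}F(1-{\bf Y}_e^2/R^2)$, with
\begin{equation}
F(x)={}_2F_1(-\alpha,\alpha+2\nu-1;\nu;x),
\end{equation}
are harmonic away from ${\bf Y}_e=0$ and homogeneous of degree $2\alpha$. They therefore satisfy $\HH\psi=\alpha\psi$ there. On ${\bf Y}_f=0$ the argument of $F$ is $w_{ef}$, and Gauss's formula gives $F(1)=-\sin\pi(\alpha-\omega)/\sin\pi\omega$. Requiring the sum over links to vanish on contact, we find
\begin{equation}
\frac{\sin\pi(\alpha-\omega)}{\sin\pi\omega}=qF(w).
\label{three}
\end{equation}
Here $q=1$, $w=\rho^2$ for two lions and a lamb, and $q=2$, $w=\frac14$ for three identical vicious walkers.

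For two lions and small $\rho$, $F=1-2\omega\rho^2/\nu+\cdots$, so that
\begin{equation}
\alpha=2\omega-\frac{2\omega\tan\pi\omega}{\pi(1-\omega)}\rho^2+{\cal O}(\rho^4).
\label{twoslow}
\end{equation}
If instead $d-1=z\rho$ and $\alpha=2\omega+\rho\,{\cal E}$, (\ref{three}) becomes ${\cal E}^2-z{\cal E}=4/\pi^2$ at leading order. This agrees with (\ref{n2}).

\subsection{Verification of $A_3$ and $A_4$}
Let $\ell=\ln(1-w)$ and $H^{(2)}_k=\sum_{i\le k}i^{-2}$, and let all functions have argument $w$. We use the identity
\[
\sum_{k\ge1}\frac{w^k}kH_{k-1}^{(2)}=\int_0^w\frac{\Li_2(x)}{1-x}\,dx=-\ell\Li_2-2S .
\]
Expanding the hypergeometric series with $\alpha=(q+1)\omega+A_2\omega^2+\cdots$ gives
\begin{equation}
\frac{1-F}\alpha=-\ell+\omega\big(q\Li_2-\tfrac12\ell^2\big)
+\omega^2\big[-\tfrac16\ell^3+q\Li_3+q(2q-1)S+(q^2\ell+A_2)\Li_2\big]+\cdots .
\end{equation}
The left side of (\ref{three}) is $(\eta/\omega)[1-\zeta_2(\eta^2-\omega^2)+{\cal O}(\omega^4)]$. Solving order by order,
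\begin{align*}
q=1:&\qquad A_2=2\ell,\qquad A_3=3\ell^2-2\Li_2,\\
q=2:&\qquad A_2=6\ell,\qquad A_3=15\ell^2+6\zeta_2-12\Li_2,
\end{align*}
and $A_4$ is given by (\ref{A4two}) and (\ref{A4three}) respectively.

On the other hand, for coplanar links $r_{efg}=1$, and $\xi=wx$ in the notation of (\ref{sub}). Then
\begin{align}
W(w,1)&=\sum_{k\ge1}\frac{w^k}k\big(\zeta_2-H_k^{(2)}\big)=-\zeta_2\ell+\ell\Li_2+2S-\Li_3,\\
\Phi&=2\zeta_3+\int_0^1\frac{\Li_2(wx)\,dx}{x(1-wx)}=2\zeta_3+\Li_3-\ell\Li_2-2S .
\end{align}
There are $E(E-1)^{k-1}$ chains of length $k$, with $E=q+1$. Substitution in (\ref{A3}) and (\ref{A4}) reproduces the values just found in both cases, the terms in $\zeta_3$ cancelling.

\subsection{Continuation for two lions}
Let $q=1$, $0<\omega\le\frac12$ and $0<w<1$. The function $F$ satisfies
\[
\big([x(1-x)]^\nu F'\big)'+\mu\,[x(1-x)]^{\nu-1}F=0,\qquad F(0)=1,
\]
where $\mu=\alpha(\alpha+2\nu-1)$ is positive and increasing for $\alpha>0$. So long as $F>0$ on $[0,x]$, it is decreasing there, and
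\[
\frac{\partial}{\partial\mu}\frac{F'(x)}{F(x)}=-\frac{\int_0^x[x'(1-x')]^{\nu-1}F(x')^2dx'}{[x(1-x)]^\nu F(x)^2}<0 .
\]
At $\alpha=\omega$ we have $F=(1-x)^\omega>0$. As $\alpha$ increases from this value, $F(w)$ therefore falls from below $1$, with negative derivative, until it first vanishes. Meanwhile the left side of (\ref{three}) rises from $0$ to $1$ as $\alpha$ goes from $\omega$ to $2\omega$.

The first root above $\omega$ thus lies in $(\omega,2\omega)$ and is simple. It is analytic in $\omega$ on $(0,\frac12]$, and for small $\omega$ it is the root expanded above. At $\omega=\frac12$ the equation is $-\cos\pi\alpha=\cos(2\alpha\arcsin\rho)$, and this root is
\begin{equation}
\alpha=\frac\pi{\pi+2\arcsin\rho},
\end{equation}
the known exponent for two lions on the same side of the lamb \cite{KR}. The exponent $\pi/(\pi-2\arcsin\rho)$ of the surrounded lamb is a higher root of the same equation.

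\section{Verification for $n$ lions}
The checks in Appendix~B involve only coplanar links. Two further ones test the other chains. For the lion--lamb problem $E=n$ and all $\rho_{ef}=\rho$ for $e\ne f$. Three distinct links have $\sigma_{efg}=\rho/(1+\rho)$, and four have $s_{efgh}=\rho(1-\rho)/(1+\rho)$.

First consider the terms of order $\rho^2$ in (\ref{A4}). In units of $n(n-1)\rho^2$, the sums over chains of two, three and four links give respectively
\[
(3n-2)\zeta_2-n(n-1),\qquad n(2n-3)-2n\zeta_2,\qquad-(1+2\zeta_2)-(n-2)(n+\zeta_2).
\]
Their total is $-(1+2\zeta_2)$. This is the coefficient of $\omega^4$ in $-\omega\tan\pi\omega/[\pi(1-\omega)]$, as (\ref{slow}) requires.

Next consider the coefficient of $n^4$. With $w=\rho^2$ and $r=\rho^2/(1+\rho)^2$, it is the sum of the following, each expanded through ${\cal O}(\rho^4)$:
\begin{align*}
-\ell\Li_2(w)-\Li_3(w)&=-\rho^2+\tfrac78\rho^4,\\
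2\big[\Li_3(r)-\ell\Li_2(w)-W(w,r)\big]&=2\rho^2-4\rho^3+\tfrac{29}4\rho^4,\\
\ell^3+2\ell\Li_2(r)-\Phi&=-\rho^2+4\rho^3-\tfrac{105}8\rho^4 .
\end{align*}
The total is $-5\rho^4$. For comparison, when $n\to\infty$ at fixed $n\omega$ the lamb should move in the mean density of the lions, that is, in the potential $n\omega\sum_k\rho^kL_k(y)$ with $d=2$. Since $\av{L_1^3}=-2$ and $\av{L_1^2L_2}=2$, fourth-order Rayleigh--Schr\"odinger theory for this one-body problem gives $(-4-2+1)\rho^4(n\omega)^4$ at leading order in $\rho$, in agreement.

\end{document}
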